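\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\ck}{\mathcal K}
\newcommand{\cm}{\mathcal M}
\newcommand{\cs}{\mathcal S}
\newcommand{\cz}{\mathcal Z}
\newcommand{\ga}{\mathfrak A}
\newcommand{\gb}{\mathfrak B}
\newcommand{\gf}{\mathfrak F}
\newcommand{\gz}{\mathfrak Z}
\newcommand{\gpa}{\mathfrak a}
\newcommand{\gpg}{\mathfrak g}
\newcommand{\gpt}{\mathfrak t}
\newcommand{\bc}{\mathbb C}
\newcommand{\br}{\mathbb R}
\newcommand{\bt}{\mathbb T}
\newcommand{\bz}{\mathbb Z}
\newcommand{\f}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\di}{\,\mathrm d}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
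\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[chemical potential without asymptotic Abelianness]
{The chemical potential for disordered systems without clustering or asymptotic Abelianness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the chemical potential of a disordered quantum system with a second countable compact gauge group, with no assumption of locality, asymptotic Abelianness or clustering. Every extreme point of the set of translation invariant KMS states of the observables has a canonical gauge orbit of extensions to the fields. Each of them is a grand canonical KMS weight conditioned on a central projection of the observables, and the chemical potential does not depend on the disorder. We determine exactly when the conditioning is trivial. Under a clustering condition it is described by an asymmetry subgroup, and Fidaleo's theorem follows. The main tool is a result on compact group actions: if $P$ and $P^{G}$ are factors, a flow on $P$ which commutes with $G$ and fixes $P^{G}$ pointwise comes from a central one--parameter subgroup of $G$.
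\end{abstract}

\maketitle

\section{introduction}
\label{sec1}

Consider a finite quantum system with Hamiltonian $H$ and conserved charges $Q_{1},\dots,Q_{k}$. An extremal equilibrium state of its gauge invariant observables lives in one charge sector. It is obtained by conditioning the grand canonical functional
$$
\mathrm{Tr}\big(e^{-\beta(H-\sum_{i}\mu_{i}Q_{i})}\,\cdot\,\big)
$$
on that sector. For an infinite system one has a field algebra $\cf$, a compact gauge group $G$, and a Kubo--Martin--Schwinger (KMS) state $\om$ of the observable algebra $\ca=\cf^{G}$. The problem is to recover from $\om$ the chemical potential, that is, a one--parameter subgroup of $G$ by which the time evolution of the fields has to be modified.

Araki, Haag, Kastler and Takesaki \cite{AHKT} solved this problem for asymptotically Abelian systems. A weakly clustering extension of $\om$ is KMS for a modified evolution, after restriction to the fixed points $\cf^{N}$ of an asymmetry subgroup $N$, and its $N$--spectrum is one--sided. Abelian gauge groups are treated in \cite{AK}, an approach by group duality is developed in \cite{KT}, and applications to spin chains are given in \cite{AHP}. Camassa, Longo, Tanimoto and Weiner \cite{CLTW} pointed out a gap in the passage from $\cf^{N}$ to $\cf$ for faithful states, and completed that step for asymptotically Abelian split nets of factors.

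Fidaleo \cite{F} carried the theory over to disordered systems, in the framework of \cite{BF1}; see also \cite{BF2}. His main result, Theorem 4.7 of \cite{F}, concerns a weakly clustering and asymptotically Abelian state $\f$ of the disordered field algebra, whose restriction to the observables is KMS. It gives the above conclusions for almost every sample, with an asymmetry subgroup and a chemical potential common to all samples.

The general results known to us for non Abelian $G$ rest either on such clustering and commutation properties, or on the minimality of the gauge action on a von Neumann algebra. We show that none of this is needed for the existence of the chemical potential. Let $\om$ be extremal among the translation invariant KMS states of the observables. Then $\om$ has a canonical extension $\f$ to the fields, unique up to gauge. There is a one--parameter subgroup $\mu$ of $G$, independent of the disorder, such that the time evolution modified by $\mu$ is, up to the usual rescaling of time, the modular group of a weight $\Psi$. Moreover
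$$
\f=\Psi(s\,\cdot\,s)\,,
$$
where $s$ is a central projection of the von Neumann algebra of the observables. Thus the picture familiar from finite systems holds in general. This is the content of Theorem \ref{main} and Corollary \ref{iff}. The translation group is allowed to be trivial, so the result covers every factor KMS state of the fixed point algebra of any separable unital $C^{*}$--dynamical system with a compact gauge group. Theorem \ref{main} also applies to every weakly clustering extension, asymptotically Abelian or not.

After the preliminaries of Section \ref{sec2}, we prove in Section \ref{sec3} the theorem on flows stated in the abstract. It takes the place of the duality theorem of \cite{AHKT}. Its proof is geometric: the sectors reached by applying a large irreducible charge lie close to one another, and this forces the characters of the group to have finite orbits on the set of sectors. Section \ref{sec4} contains the main theorem. Section \ref{sec5} deals with the projection $s$. We give a necessary and sufficient condition for $s=I$, in which case $\f$ is KMS on the whole field algebra. We then show that, under a clustering condition strictly weaker than the hypotheses of \cite{F}, $s$ projects onto the vectors fixed by an asymmetry subgroup. This gives back Theorem 4.7 of \cite{F}. An example shows that in general no subgroup can play this r\^ole, so that the conclusion of that theorem cannot be kept verbatim.

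\section{preliminaries}
\label{sec2}

We work in the setting of \cite{F}. A second countable compact group $G$ acts on a separable unital $C^{*}$--algebra $\cf$ by a pointwise norm continuous action $\gamma$, and $\ca:=\cf^{G}$. The group $\bz^{d}$ acts on $\cf$ by automorphisms $\alpha_{x}$, and ergodically on a standard probability space $(X,\nu)$ by measure preserving maps $T_{x}$. For each $\xi\in X$ there is a strongly continuous one--parameter automorphism group $\tau^{\xi}$ of $\cf$, jointly measurable in $(t,\xi)$, and
$$
\tau^{T_{x}\xi}_{t}\alpha_{x}=\alpha_{x}\tau^{\xi}_{t}\,,\qquad
\alpha_{x}\gamma_{g}=\gamma_{g}\alpha_{x}\,,\qquad
\tau^{\xi}_{t}\gamma_{g}=\gamma_{g}\tau^{\xi}_{t}\,.
$$
The formulas
\begin{gather*}
\gpa_{x}(A)(\xi):=\alpha_{x}(A(T_{-x}\xi))\,,\qquad
\gpt_{t}(A)(\xi):=\tau^{\xi}_{t}(A(\xi))\,,\\
\gpg_{g}(A)(\xi):=\gamma_{g}(A(\xi))
\end{gather*}
define commuting actions on $L^{\infty}(X,\nu;\cf)$. As in \cite{F}, $\gpt$ is assumed to preserve the subalgebra $\gf:=\cf\otimes L^{\infty}(X,\nu)$. We put $\ga:=\gf^{G}$, and $E:=\int_{G}\gpg_{g}\di g$. No commutativity at large distances is assumed. We admit $d=0$, in which case $X$ is a point and $(\cf,\tau,\gamma)$ is an arbitrary system without disorder or translations.

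For a state $\phi$ of a unital $C^{*}$--algebra $\gb$, let $(\pi_{\phi},\ch_{\phi},\Om_{\phi})$ be the GNS triplet, $M_{\phi}:=\pi_{\phi}(\gb)''$, and $s_{\phi}\in M_{\phi}$ the support of $\Om_{\phi}$, that is, the projection onto $\overline{M_{\phi}'\Om_{\phi}}$. We fix $\beta\neq0$. The state $\phi$ is $(\vartheta,\beta)$--KMS for a one--parameter automorphism group $\vartheta$ if and only if $s_{\phi}=I$ and the modular group satisfies $\sigma^{\phi}_{t}\circ\pi_{\phi}=\pi_{\phi}\circ\vartheta_{-\beta t}$, see \cite{BR}.

Let $\cs_{0}(\gf)$ be the set of $\gpa$--invariant states which are normal on $L^{\infty}(X,\nu)$, and define $\cs_{0}(\ga)$ likewise. By Theorem 4.1 of \cite{BF1}, each $\f\in\cs_{0}(\gf)$ has the form
\begin{equation}
\label{dec}
\f(A)=\int_{X}\f_{\xi}(A(\xi))\,\nu(\mathrm d\xi)
\end{equation}
for a measurable field of states $\f_{\xi}$ of $\cf$. The GNS triplet of $\f$ is the direct integral of those of the $\f_{\xi}$, and $M_{\f}$, $M_{\f}'$, $s_{\f}$ decompose accordingly. In particular $\ch_{\f}$ is separable. The functions $t\mapsto\f(B\gpt_{t}(A))$ are continuous by dominated convergence. The stabilizer of $\f$ in $G$ is denoted by $G_{\f}$, its canonical representation on $\ch_{\f}$ by $U_{\f}$, and its centralizer in $G$ by $\cz(G_{\f})$.

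We write $\gz(P)$ for the centre of a von Neumann algebra $P$, and $P^{\gpa}$ for its translation invariant part. A state $\f$ in $\cs_{0}(\gf)$ or $\cs_{0}(\ga)$ is {\it weakly clustering} if the multiples of $\Om_{\f}$ are the only translation invariant vectors. By the mean ergodic theorem this agrees with the definition in \cite{F}. It implies $(M_{\f}')^{\gpa}=\bc I$. The state is {\it centrally ergodic} if $\gz(M_{\f})^{\gpa}=\bc I$. The KMS functionals dominated by a KMS state are given by central elements. Hence the centrally ergodic KMS states in $\cs_{0}(\ga)$ are the extreme points of the set of all KMS states in $\cs_{0}(\ga)$.\footnote{This set is a weak$^{*}$ closed convex subset of the unit ball of $L^{1}(X,\nu;\ca)^{*}$, so it is compact and metrizable. Each of its elements is therefore a barycentre of centrally ergodic ones.}

Let now $\phi$ be a $\vartheta$--invariant state of $\gb$, such that the unitary group $w_{t}$ which implements $\vartheta$ and fixes $\Om_{\phi}$ is strongly continuous. We call $\phi$ a {\it conditioned $(\vartheta,\beta)$--KMS state} if there is a faithful normal semifinite weight $\Psi$ on $M_{\phi}$ such that
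\begin{equation}
\label{cond}
\sigma^{\Psi}_{t}\circ\pi_{\phi}=\pi_{\phi}\circ\vartheta_{-\beta t}\,,\qquad
\phi(B)=\Psi(s_{\phi}\pi_{\phi}(B)s_{\phi})\,,\quad B\in\gb_{+}\,.
\end{equation}
The vector $\Om_{\phi}$ is cyclic and separating for $s_{\phi}M_{\phi}s_{\phi}$ on $s_{\phi}\ch_{\phi}$. Let $\Delta$ be its modular operator.

\begin{prop}
\label{ckms}
The following are equivalent.
\begin{itemize}
\item[(i)] $\phi$ is a conditioned $(\vartheta,\beta)$--KMS state,
\item[(ii)] $w_{-\beta t}=\Delta^{it}$ on $s_{\phi}\ch_{\phi}$,
\item[(iii)] the modular group of the vector state of $\Om_{\phi}$ on $M_{\phi}'$ is $\Ad w_{\beta t}$.
\end{itemize}
In this case $\phi$ is $(\vartheta,\beta)$--KMS on every $\vartheta$--invariant unital $C^{*}$--subalgebra whose image under $\pi_{\phi}$ commutes with $s_{\phi}$.
\end{prop}
\begin{proof}
We drop the index $\phi$. The projection $s$ commutes with $w_{t}$, and has central support $I$ since $\Om$ is cyclic. So $M'$ is isomorphic to $M's=(sMs)'$, whose modular group is $\Ad\Delta^{-it}$. This shows that (ii) and (iii) are equivalent.

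If (i) holds, $s$ lies in the centralizer of $\Psi$. The restriction of $\Psi$ to $sMs$ is the vector state, and has modular group $\Ad w_{-\beta t}$. This is (ii).

For the converse we use a theorem of Connes (\cite{C}; \cite{T}, Section IX.3). If a strongly continuous unitary group $u_{t}$ implements $\sigma^{\phi'}_{-t}$ on $M'$, for a faithful normal state $\phi'$, then it implements on $M$ the modular group of a faithful normal semifinite weight. By (iii) we get a weight $\Psi_{0}$ with modular group $\Ad w_{-\beta t}$. By (ii), $\Psi_{0}$ and the vector state have the same modular group on $sMs$. So they differ there by a nonsingular positive density affiliated with $\gz(sMs)=\gz(M)s\cong\gz(M)$. Multiplying $\Psi_{0}$ by this density gives $\Psi$.

On a subalgebra as in the last assertion, $B\mapsto\pi(B)s$ is a state preserving homomorphism into $sMs$ which intertwines $\vartheta_{-\beta t}$ with the modular group.
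\end{proof}

We shall use twice that an inverse sequence of nonempty finite dimensional affine spaces has a nonempty limit. Indeed, the images in each term of the later terms stabilize, and the stable images map onto one another. The first application is a standard lifting property. One--parameter subgroups and characters are always continuous.

\begin{prop}
\label{lift}
Let $H$ be a closed normal subgroup of a second countable compact group $L$. Every one--parameter subgroup of $L/H$ lifts to a one--parameter subgroup of $L$ commuting with $H$.
\end{prop}
\begin{proof}
Write $L$ as the inverse limit of a sequence of Lie quotients $L_{i}$, and let $H_{i}$ be the image of $H$. The given subgroup has a generator in $\Lie(L_{i}/H_{i})$, which is fixed by $\Ad H_{i}$. Its $\Ad H_{i}$--fixed preimages in $\Lie(L_{i})$ form an affine space, nonempty by averaging. Exponentiate a point of the inverse limit of these spaces.
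\end{proof}

Finally, let a closed subgroup $H$ of a second countable compact group $K$ act on a von Neumann algebra $Q$. The induced algebra is
$$
\Ind Q:=\big\{y\in L^{\infty}(K)\,\bar\otimes\,Q\,\big|\,y(kh)=h^{-1}\cdot y(k)\,,\ h\in H\big\}\,,
$$
with $K$ acting by left translations. One has $(\Ind Q)^{K}=Q^{H}$ and $\gz(\Ind Q)=\Ind\gz(Q)$. An Abelian von Neumann algebra with an ergodic action of $K$ is $L^{\infty}(K/H)$ for some $H$. If it is the centre of an algebra $P$ on which $K$ acts, then $P=\Ind Q$ with $Q$ a factor, see \cite{T}, Section X.4. Here and in the next section, von Neumann algebras have separable predual and actions on them are pointwise $\sigma$--weakly continuous.

\section{flows commuting with a compact group action}
\label{sec3}

Let $\gamma$ be an action of a second countable compact group $K$ on a von Neumann algebra $P$, such that $R:=P^{K}$ is a factor. Put $B:=R'\cap P$, so that $B^{K}=\bc I$. In this section $U,V,W$ denote nonzero finite dimensional unitary representations of $K$, and $\bc$ is the trivial one. Set
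$$
\cc(U,V):=\big\{y\in P\otimes\cb(U,V)\,\big|\,(\gamma_{k}\otimes\id)(y)=V(k)^{*}yU(k)\,,\ k\in K\big\}\,.
$$
The entries of the columns $y\in\cc(\bc,V)$, with $V$ irreducible, span the $\sigma$--weakly dense subalgebra $P_{0}$ of $K$--finite elements. We begin with a version of the finiteness of multiplicities for ergodic actions \cite{HLS}.

\begin{prop}
\label{fin}
The algebra $B_{V}:=\cc(V,V)\cap(B\otimes\cb(V))$ is finite dimensional, and contains the centre of $\cc(V,V)$. The isotypic components of $B$ are finite dimensional.
\end{prop}
\begin{proof}
Let $n=\dim V$. The normalized partial trace maps $B_{V}$ into $B^{K}$, so it defines a state $\rho$ of $B_{V}$. Now $\rho(y)I$ is the average of the conjugates of $y$ by the $n^{2}$ Weyl matrices, one of which is the identity. Hence $\rho(p)\geq n^{-2}$ for each nonzero projection $p\in B_{V}$, and $B_{V}$ is finite dimensional. The centre of $\cc(V,V)$ commutes with $R\otimes I$, so it lies in $B_{V}$. The last assertion follows by looking at a corner of $B_{\bc\oplus V}$.
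\end{proof}

We now introduce the set of sectors, in the manner of the multiplicity diagrams of Wassermann \cite{W}. Let $\mathcal V$ be the sum of countably many copies of each irreducible representation. Every $\cc(U,V)$ is a corner of $(P\,\bar\otimes\,\cb(\mathcal V))^{K}$. By Proposition \ref{fin} the centre of this algebra is atomic. Let $\cm$ be the set of its minimal central projections. The central support of a projection $p\in\cc(U,U)$ is the sum of a finite subset $[p]\subset\cm$, which does not depend on the embedding of $U$ in $\mathcal V$. Every singleton has the form $[p]$. For a projection $p'\in\cc(U',U')$, the sets $[p]$ and $[p']$ meet if and only if $p'\cc(U,U')p\neq0$. Since $\cc(\bc,\bc)=R$ is a factor, $[I_{\bc}]$ consists of a single point $o$.

The canonical identification $\cb(U\otimes V,U')\cong\cb(U,U'\otimes\bar V)$ gives
$$
p'\,\cc(U\otimes V,U')\,(p\otimes I_{V})\cong(p'\otimes I_{\bar V})\,\cc(U,U'\otimes\bar V)\,p\,.
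$$
So $[p\otimes I_{V}]$ meets $[p']$ if and only if $[p]$ meets $[p'\otimes I_{\bar V}]$. We can therefore define a finite nonempty set $Vm:=[p\otimes I_{V}]$, where $[p]=\{m\}$, and for general $p$ we have $[p\otimes I_{V}]=\bigcup_{m\in[p]}Vm$. Extending the notation to subsets of $\cm$, we obtain
\begin{equation}
\label{rules}
\begin{gathered}
(U\oplus V)m=Um\cup Vm\,,\qquad (U\otimes V)m=U(Vm)=V(Um)\,,\\
m'\in Vm\iff m\in\bar Vm'\,,\qquad \cm=\bigcup_{V}Vo\,.
\end{gathered}
\end{equation}

In the next three propositions $K$ is a compact Lie group, not necessarily connected. Fix a faithful self--conjugate representation $W$ containing $\bc$. Let $|V|$ be the least $n\geq0$ such that every irreducible summand of $V$ occurs in $W^{\otimes n}$. By \eqref{rules},
$$
\dist(m,m'):=\min\big\{n\geq0\,\big|\,m'\in W^{\otimes n}m\big\}
$$
is a metric on $\cm$ with finite balls, and $\dist(m,m')\leq|V|$ if $m'\in Vm$. So $\diam(Vo)\leq2|V|$. When $P$ is a factor, much more is true.

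\begin{prop}
\label{conc}
Suppose that $P$ is a factor. For each $\eps>0$ there is a constant $C_{\eps}$ such that
$$
\diam(Vo)\leq\eps|V|+C_{\eps}
$$
for all irreducible $V$.
\end{prop}
\begin{proof}
Let $f:\cm\to\br$ be $1$--Lipschitz. For any $V$ put
$$
f_{V}:=\sum_{m\in Vo}f(m)\,mI_{V}\in B_{V}\,.
$$
The spectrum of $f_{V}$ is $f(Vo)$, and
\begin{equation}
\label{lip}
f_{V}y=yf_{U}\quad\text{for }y\in\cc(U,V)\,,\qquad
\|f_{V\otimes U}-f_{V}\otimes I_{U}\|\leq|U|\,.
\end{equation}
The inequality holds because the two operators commute, and their joint eigenvalues are pairs $(f(m'),f(m))$ with $m'\in Um$. We draw two consequences.

First, a column $y=(y_{j})\in\cc(\bc,U)$ gives the column $(y_{j}\otimes I_{V})\in\cc(V,V\otimes U)$. By \eqref{lip}, $\|[f_{V},y_{j}\otimes I_{V}]\|\leq|U|\,\|y\|$. Thus for each $y\in P_{0}$ there is a constant $c(y)$, independent of $f$ and $V$, with
\begin{equation}
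\label{comm}
\|[f_{V},y\otimes I_{V}]\|\leq c(y)\,.
\end{equation}

Second, let $V$ be irreducible, $n:=|V|$, and $a:=f_{W^{\otimes n}}$. By \eqref{lip}, $a$ commutes with the permutations of the $n$ factors $W$, and is within distance $1$ of an operator acting trivially on the last factor. So the same is true for each factor, and $\|[a,W(k)^{\otimes n}]\|\leq2n\|W(k)-I\|$. Compressing to a copy of $V$ in $W^{\otimes n}$, we get
\begin{equation}
\label{equi}
\|(\gamma_{k}\otimes\id)(f_{V})-f_{V}\|\leq2|V|\,\|W(k)-I\|\,.
\end{equation}

Choose a $K$--finite function $h\geq0$ on $K$ with $\int h=1$ and $\int h(k)\|W(k)-I\|\di k\leq\eps/4$. Put $\gamma_{h}:=\int h(k)\gamma_{k}\di k$. The space $L:=\gamma_{h}(B)$ contains $I$, and is finite dimensional by Proposition \ref{fin}. Consider
$$
b:=(\gamma_{h}\otimes\id)(f_{V})=\int_{K}h(k)V(k)^{*}f_{V}V(k)\di k\in L\otimes\cb(V)\,.
$$
By \eqref{equi}, $\|b-f_{V}\|\leq\eps|V|/2$. By the integral formula, $b$ satisfies \eqref{comm} as well.

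Since $P$ is a factor and $L$ is finite dimensional, there are $y_{1},\dots,y_{r}\in P_{0}$ such that the map $D:z\in L\mapsto([z,y_{j}])_{j}\in P^{r}$ has kernel $\bc I$. Let $\kappa:B\to\bc I$ be the average over $K$. Then $\id-\kappa=\Lambda\circ D$ on $L$, for a linear map $\Lambda:D(L)\to L$. As a map between finite dimensional operator spaces, $\Lambda$ is completely bounded. Hence
$$
\|b-(\kappa\otimes\id)(b)\|\leq\|\Lambda\|_{\rm cb}\max_{j}c(y_{j})=:C\,,
$$
where $C$ depends on $\eps$ but not on $f$ or $V$. The matrix $(\kappa\otimes\id)(b)=(\kappa\otimes\id)(f_{V})$ commutes with $V(K)$, so it is a scalar. Therefore $f(Vo)$ has diameter at most $\eps|V|+2C$. Take $f=\dist(m,\,\cdot\,)$ with $m\in Vo$.
\end{proof}

The next statement concerns $K$ alone. Its proof is the familiar argument with Cartan products. We write $K^{0}$ for the identity component of $K$.

\begin{prop}
\label{power}
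There is an integer $q\geq2$ with the following property. For every irreducible $V$ there are a character $\chi_{V}:K\to\bt$ and a representation $U$ of $K/K^{0}$ such that $\chi_{V}\otimes U\subset V^{\otimes q}$.
\end{prop}
\begin{proof}
Let $V_{\lambda}$ be the irreducible representation of $K^{0}$ with highest weight $\lambda$ and highest weight vector $v_{\lambda}$. By Gordan's lemma the dominant weights form a finitely generated monoid. Let $r\geq2$ be a common multiple of the dimensions of the $V_{\lambda}$, for $\lambda$ in a finite generating set. For these $\lambda$, $V_{\lambda}^{\otimes r}$ has a one dimensional subrepresentation, namely a power of the determinant.

This property passes to sums of weights. Indeed, $V_{\lambda}^{\otimes r}$ is isomorphic to the space $\mathcal O_{\lambda}$ of the functions
$$
(k_{1},\dots,k_{r})\in(K^{0})^{r}\mapsto\langle v,k_{1}v_{\lambda}\otimes\dots\otimes k_{r}v_{\lambda}\rangle\,,\qquad v\in V_{\lambda}^{\otimes r}\,,
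$$
with $K^{0}$ acting by simultaneous left translations. Since $v_{\lambda}\otimes v_{\lambda'}$ generates a copy of $V_{\lambda+\lambda'}$, we have $\mathcal O_{\lambda}\mathcal O_{\lambda'}\subset\mathcal O_{\lambda+\lambda'}$. A product of two nonzero eigenfunctions is an eigenfunction, and it is nonzero because the functions are real analytic on a connected manifold.

Thus for every $V$ there is a vector $0\neq v\in V^{\otimes r}$ on which $K^{0}$ acts by a character $\psi$. Let $a_{1},\dots,a_{n}$ represent $K/K^{0}$, and put $q:=nr$ and $\chi_{V}:=\det\Ind_{K^{0}}^{K}\psi$. The group $K^{0}$ acts on $a_{1}v\otimes\dots\otimes a_{n}v\in V^{\otimes q}$ by the restriction of $\chi_{V}$. Take for $U$ the space of $K^{0}$--fixed vectors of $\chi_{V}^{-1}\otimes V^{\otimes q}$.
\end{proof}

\begin{prop}
\label{eigen}
Let a compact Lie group $K$ act faithfully on a factor $P$, with $P^{K}$ a factor. For every character $\chi:K\to\bt$ there are $n\geq1$ and $0\neq u\in P$ such that $\gamma_{k}(u)=\chi(k)^{n}u$ for all $k\in K$.
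\end{prop}
\begin{proof}
By \eqref{rules}, the group $\Xi$ of characters of $K$ acts on $\cm$ by isometric bijections, which commute with all the maps $m\mapsto Vm$. The function $\ell(\chi):=\dist(o,\chi o)$ is symmetric and subadditive. It suffices to show that $\ell(\chi^{n})$ is bounded in $n\geq0$. For then $\chi^{-n}o=o$ for some $n\geq1$, as balls are finite, and this means $\cc(\bc,\chi^{-n})\neq0$.

We first claim that for each $\eps>0$ there is $C_{\eps}$ such that
\begin{equation}
\label{key}
\ell(\psi^{q}\chi_{V}^{-1})\leq\eps|V|+C_{\eps}
\qquad\text{if $\psi\in\Xi$, $V$ is irreducible, $\psi o\in Vo$.}
\end{equation}
Let $\delta:=\diam(Vo)$. Then $Vo\subset W^{\otimes\delta}\psi o$. By \eqref{rules} and induction, $V^{\otimes q}o\subset W^{\otimes q\delta}\psi^{q}o$. The left hand side contains $U\chi_{V}o$, and $|U|$ is at most a constant $c$ because $K/K^{0}$ is finite. So $\dist(\chi_{V}o,\psi^{q}o)\leq q\delta+c$, and \eqref{key} follows from Proposition \ref{conc}.

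Next we show that $\ell$ is sublinear. Let $Z$ be the identity component of the centre of $K$. The differential of a character is $\Ad K$--invariant, so by averaging it is determined by its restriction to $\Lie(Z)$. Hence the restriction map $\Xi\to\widehat Z$ has finite kernel, and $\Xi$ is finitely generated. The function
$$
\|\chi\|:=\lim_{n}\ell(\chi^{n})/n\leq\ell(\chi)
$$
is subadditive, satisfies $\|\chi^{n}\|=|n|\,\|\chi\|$, and therefore depends only on the restriction of $\chi$ to $Z$. For irreducible $V$, let $c_{V}\in\widehat Z$ be the character by which $Z$ acts on $V$. Then $\chi_{V}$ restricts to $c_{V}^{q}$.

Suppose that $o\in Vo$. Then $o\in V^{\otimes n}o$, so $o\in V_{n}o$ for some irreducible $V_{n}\subset V^{\otimes n}$. Since $c_{V_{n}}=c_{V}^{n}$, \eqref{key} with $\psi=1$ gives
$$
n\|\chi_{V}\|=\|\chi_{V_{n}}\|\leq\eps n|V|+C_{\eps}\,.
$$
Thus $\|\chi_{V}\|=0$. The characters $c_{V}$ with $o\in Vo$ generate $\widehat Z$, since an element of $Z$ annihilated by all of them acts trivially on $P_{0}$. So for any $\chi\in\Xi$, the power $\chi^{q}$ agrees on $Z$ with a product of characters $\chi_{V}^{\pm1}$ with $o\in Vo$, and $\|\chi\|=0$.

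Choose a basis $\chi_{1},\dots,\chi_{r}$ of $\Xi$ modulo torsion. The weights of $Z$ in $W^{\otimes n}$ have size $O(n)$, so the coordinates of $\chi$ in this basis are $O(|\chi|)$. As $\ell(\chi_{i}^{n})/n\to0$ for each $i$, subadditivity gives, for each $\eps>0$,
\begin{equation}
\label{sub}
\ell(\chi)\leq\eps|\chi|+C'_{\eps}\,,\qquad\chi\in\Xi\,.
\end{equation}

Finally, given $\psi\in\Xi$, there is an irreducible $V$ with $\psi o\in Vo$ and $|V|\leq\ell(\psi)$. From $\chi_{V}\subset V^{\otimes q}\otimes\bar U$ we get $|\chi_{V}|\leq q|V|+c$. By \eqref{key} and \eqref{sub} with $\eps=1/(2q+2)$, there is a constant $C$ such that
$$
\ell(\psi^{q})\leq\tfrac12\ell(\psi)+C\,,\qquad\psi\in\Xi\,.
$$
Hence $\ell(\chi^{n})\leq\frac12\ell(\chi^{\lfloor n/q\rfloor})+C+q\ell(\chi)$. By induction on $n$, $\ell(\chi^{n})\leq2(C+q\ell(\chi))$ for all $n\geq0$.
\end{proof}

We can now prove the main result of this section, for groups which need not be Lie. An automorphism fixing $P^{G}$ pointwise is known to belong to $\gamma(G)$ when the action is minimal, or when both commute with an ergodic group of automorphisms, see \cite{AHKT} and also \cite{ILP}. For Abelian groups, flows fixing the invariant elements are described in \cite{BJ}. Below there is no restriction on the relative commutant of $P^{G}$.

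\begin{thm}
\label{flow}
Let $\gamma$ be an action of a second countable compact group $G$ on a factor $P$, with $P^{G}$ a factor. Let $\theta$ be a one--parameter automorphism group of $P$ which commutes with $\gamma$ and fixes $P^{G}$ pointwise. Then $\theta_{t}=\gamma_{\zeta_{t}}$ for a one--parameter subgroup $\zeta$ of the centre of $G$.
\end{thm}
\begin{proof}
We first embed $\theta$ in a compact group. Let $P$ act on a Hilbert space $\ch$, and use the above notation with $K=G$. For $y,y'\in\cc(\bc,V)$, the element $y^{*}y'\in R$ is fixed by $\theta$. So $u_{t}(y\eta):=\theta_{t}(y)\eta$ defines a continuous unitary group on the closed span of the vectors $y\eta\in\ch\otimes V$, $\eta\in\ch$. Extend $u_{t}$ by zero. It commutes with $P'\otimes I$ and with $R\otimes I$. It is fixed by $\gamma_{g}\otimes\Ad V(g)$, which preserves its defining relations. Hence $u_{t}$ lies in the finite dimensional algebra $B_{V}$, and each $y\in\cc(\bc,V)$ is a finite sum of eigenvectors of $\theta$.

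So $P$ is spanned by eigenoperators of $\theta$, with frequencies in a countable subgroup of $\br$. Let $S$ be the dual of this discrete group. It is compact, connected and second countable, and $\br$ maps onto a dense subgroup of it. A faithful normal $\gamma$--invariant state is $\theta$--invariant. In its GNS space, the unitary group implementing $\theta$ extends to a continuous representation of $S$, which normalizes $P$ by density. We obtain an action of $G\times S$ on $P$ with fixed point algebra $R$.

Write $G$ and $S$ as inverse limits of sequences of Lie quotients $G_{i}$ and $S_{i}$. Put $K_{i}:=G_{i}\times S_{i}$, and let $P_{i}$ be the fixed point algebra of the kernel of $G\times S\to K_{i}$. Then $P_{i}^{G_{i}}=P_{i}^{K_{i}}=R$, and $\bigcup_{i}P_{i}$ is dense in $P$. For $Y\in\Lie(K_{i})$, let $\delta_{Y}$ be the corresponding derivation of the $K_{i}$--finite elements of $P_{i}$. Let $Y_{i}\in\Lie(S_{i})$ be the generator of $\theta$. Define $\mathcal X_{i}$ to be the set of $K_{i}$--invariant elements $\sum_{a}z_{a}\otimes Z_{a}$ of $\gz(P_{i})_{\rm sa}\otimes\Lie(G_{i})$ such that
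\begin{equation}
\label{der}
\delta_{Y_{i}}(y)=\sum_{a}z_{a}\delta_{Z_{a}}(y)\qquad\text{for all $K_{i}$--finite }y\in P_{i}\,.
\end{equation}
The group $K_{i}$ is ergodic on $\gz(P_{i})$. So $\gz(P_{i})=L^{\infty}(K_{i}/H)$ and $P_{i}=\Ind Q$, where $Q$ and $Q^{H}\cong R$ are factors. The invariant elements just considered are the equivariant maps $K_{i}/H\to\Lie(G_{i})$, so $\mathcal X_{i}$ is a finite dimensional affine space. We show that it is nonempty.

Let $L\subset H$ be the kernel of the action on $Q$. Suppose that the projection $L\to S_{i}$ is not onto. As $S_{i}$ is a torus, there is a character $\chi$ of $K_{i}$ of infinite order, trivial on $G_{i}$ and on $L$. Proposition \ref{eigen}, applied to $H/L$, gives $n\geq1$ and an eigenoperator $0\neq u\in Q$ for the restriction of $\chi^{n}$ to $H$. The function $k\mapsto\chi(k)^{-n}u$ is then an element of $\Ind Q$ fixed by $G_{i}$ but not by $K_{i}$, a contradiction.

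So $\Lie(L)$ contains an element $(-Z,Y_{i})$ with $Z\in\Lie(G_{i})$. Since $L$ is normal in $H$, we may average and assume that $Z$ is fixed by $\Ad H$. A $K_{i}$--finite element $y$ of $\Ind Q$ is a smooth function, invariant under right translations by $L$. Hence
$$
y\big(\exp(t(-\Ad_{k}Z,Y_{i}))\,k\big)=y\big(k\exp(t(-Z,Y_{i}))\big)=y(k)\,.
$$
Differentiating at $t=0$, we see that the map $kH\mapsto\Ad_{k}Z$ belongs to $\mathcal X_{i}$.

For $j\geq i$, apply the projection $\Lie(G_{j})\to\Lie(G_{i})$ to an element of $\mathcal X_{j}$. By invariance, the coefficients of the result in a basis of $\Lie(G_{i})$ are fixed by the kernel of $K_{j}\to K_{i}$. So they lie in $\gz(P_{j})\cap P_{i}\subset\gz(P_{i})$, and the result belongs to $\mathcal X_{i}$. Choose a point of the inverse limit of the $\mathcal X_{i}$. The coefficients of its $i$--th component commute with every $P_{j}$, so they are scalars. This component is therefore an $\Ad G_{i}$--fixed element $Z_{i}\in\Lie(G_{i})$. The subgroups $\exp(tZ_{i})$ are compatible, and define a central one--parameter subgroup $\zeta$ of $G$. By \eqref{der}, $\theta_{t}=\gamma_{\zeta_{t}}$ on every $P_{i}$, hence on $P$.
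\end{proof}

Both algebras have to be factors. This is shown by the right translations on $L^{\infty}(SU(2))$, with $G=SU(2)$ acting on the left, and by $\Ad\diag(1,e^{it})$ on $M_{2}(\bc)$, with $G$ generated by $\Ad\diag(1,-1)$. The theorem also fails for single automorphisms. The dihedral group of order six in $SO(3)=\mathrm{Aut}(M_{2}(\bc))$ acts ergodically, and commutes with the half turn about its threefold axis, which it does not contain.

\begin{cor}
\label{flow1}
Let $\gamma$, $\theta$, $\gpa$ be commuting actions of $G$, $\br$, $\bz^{d}$ on a von Neumann algebra $P$. Suppose that $\theta$ fixes $P^{G}$ pointwise, and that
$$
\gz(P)^{\gpa}=\gz(P^{G})^{\gpa}=\bc I\,.
$$
Then $\theta_{t}=\gamma_{\zeta_{t}}$ for a one--parameter subgroup $\zeta$ of the centre of $G$.
\end{cor}
\begin{proof}
Take an outer action of $\bz^{d}$ on the hyperfinite $\mathrm{II}_{1}$ factor $\mathcal R$, and form the crossed product $\widetilde P:=(P\,\bar\otimes\,\mathcal R)\rtimes\bz^{d}$ by the diagonal action. Extend $\gamma$ and $\theta$ to $\widetilde P$, trivially on $\mathcal R$ and on $\bz^{d}$. Then $\widetilde P^{G}=(P^{G}\,\bar\otimes\,\mathcal R)\rtimes\bz^{d}$. By outerness the relative commutant of $\mathcal R$ in $\widetilde P$ is $P$. So $\gz(\widetilde P)=\gz(P)^{\gpa}$, and likewise $\gz(\widetilde P^{G})=\gz(P^{G})^{\gpa}$. Apply Theorem \ref{flow} to $\widetilde P$.
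\end{proof}

\section{extension of states and the chemical potential}
\label{sec4}

We first construct the canonical extensions of a state of $\ga$. Then, following the order of \cite{AHKT, F}, we modify the time evolution twice: once to make an extension invariant, and once to obtain the KMS property.

Let $\f\in\cs_{0}(\gf)$ have restriction $\om$ to $\ga$. Let $\ck_{\f}$ be the space of square integrable functions $\eta:G\to\ch_{\f}$ with $\eta(gh)=U_{\f}(h)^{*}\eta(g)$ for $h\in G_{\f}$, and put
$$
(\Pi_{\f}(A)\eta)(g):=\pi_{\f}(\gpg_{g}^{-1}(A))\eta(g)\,,\qquad A\in\gf\,.
$$
The gauge action is implemented on $\ck_{\f}$ by left translations, and $\gpa$ is implemented pointwise. The constant function $\Om_{\f}$ is invariant under both, and induces the state $\om\circ E$. Let $\cd_{\f}\cong L^{\infty}(G/G_{\f})$ be the algebra of multiplication operators. A Borel section of $G\to G/G_{\f}$ exhibits $\Pi_{\f}$ as a direct integral with diagonal algebra $\cd_{\f}$, each fibre generating $M_{\f}$. Hence
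\begin{equation}
\label{ind}
\Pi_{\f}(\gf)''\vee\cd_{\f}=\Ind M_{\f}\,,
\end{equation}
and $\Om_{\f}$ is cyclic in $\ck_{\f}$ for this algebra.

We call $\f$ a {\it central extension} of $\om$ if $\om$ is centrally ergodic and
$$
\cd_{\f}=\gz(\Pi_{\f}(\gf)'')^{\gpa}\,.
$$
For $d=0$, this says that the central measure of $\om\circ E$ is the invariant measure on the gauge orbit of $\f$.

\begin{prop}
\label{exist}
Every centrally ergodic $\om\in\cs_{0}(\ga)$ has a central extension. Every central extension $\f$ is centrally ergodic, and satisfies $\pi_{\f}(\ga)''=M_{\f}^{G_{\f}}$.
\end{prop}
\begin{proof}
Let $(\pi,\ch,\Om)$ be the GNS triplet of $\om\circ E$, and $\cd:=\gz(\pi(\gf)'')^{\gpa}$. An element of $\cd^{G}$ lies in the centre of $\pi(\ga)''$. By central ergodicity it is a scalar on $\overline{\pi(\ga)\Om}$. As $\Om$ is separating for $\cd$, it is a scalar. So $\cd=L^{\infty}(G/H)$ for a closed subgroup $H$, and $\Om$ induces the invariant measure.

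Let $\Phi$ be the normal conditional expectation of $\pi(\gf)''$ onto $\cd$ defined by
\begin{equation}
\label{exp}
\langle f\Phi(y)\Om,\Om\rangle=\langle fy\Om,\Om\rangle\,,\qquad f\in\cd\,.
\end{equation}
It is $G$--equivariant and translation invariant. Since $\gpg$ is pointwise norm continuous, the functions $\Phi(\pi(A))$ are continuous. Let $\f(A)$ be the value of $\Phi(\pi(A))$ at the coset $H$. Then $\f\in\cs_{0}(\gf)$ extends $\om$, and $\Phi(\pi(A))(gH)=\f(\gpg_{g}^{-1}(A))$. In particular $H\subset G_{\f}$. These functions are $\sigma$--weakly dense in $\cd$ and right $G_{\f}$--invariant, so $H=G_{\f}$. By \eqref{exp}, $f\pi(A)\Om\mapsto f\Pi_{\f}(A)\Om_{\f}$ defines a unitary from $\ch$ onto $\ck_{\f}$. It carries $\pi$ to $\Pi_{\f}$ and $\cd$ to $\cd_{\f}$, so $\f$ is central.

For any central extension, \eqref{ind} reads $\Pi_{\f}(\gf)''=\Ind M_{\f}$. Taking $G$--fixed points gives $\pi_{\f}(\ga)''=M_{\f}^{G_{\f}}$. Taking translation invariant central elements gives $\cd_{\f}=\Ind(\gz(M_{\f})^{\gpa})$, that is, $\gz(M_{\f})^{\gpa}=\bc I$.
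\end{proof}

For weakly clustering states, the next two propositions go back to Theorems II.1 and II.2 of \cite{AHKT}; see also Proposition 4.1 and Theorem 4.4 of \cite{F}. We treat both kinds of extension together.

\begin{prop}
\label{uniq}
Let $\f\in\cs_{0}(\gf)$ be a central extension, or a weakly clustering extension, of $\om$. Then
\begin{itemize}
\item[(i)] $\overline{\pi_{\f}(\ga)\Om_{\f}}$ is the space of $G_{\f}$--invariant vectors of $\ch_{\f}$,
\item[(ii)] every extension of $\om$ of the same kind is a gauge transform of $\f$.
\end{itemize}
\end{prop}
\begin{proof}
Put $f_{A}(gG_{\f}):=\f(\gpg_{g}^{-1}(A))$. These continuous functions separate the points of $G/G_{\f}$, so they generate $\cd_{\f}$.

Suppose that $\f$ is weakly clustering. The projection $e_{0}$ onto the translation invariant vectors of $\ck_{\f}$ has range $L^{2}(G/G_{\f})\Om_{\f}$, and $e_{0}\Pi_{\f}(A)e_{0}=f_{A}e_{0}$. The subspace $\overline{\Pi_{\f}(\gf)\Om_{\f}}$ is invariant under $e_{0}$. So it contains the vectors $f_{A}\Pi_{\f}(B)\Om_{\f}=\Pi_{\f}(B)e_{0}\Pi_{\f}(A)\Om_{\f}$. It is therefore invariant under $\cd_{\f}$, and equals $\ck_{\f}$. If $y\in(\Pi_{\f}(\gf)')^{\gpa}$, then $ye_{0}$ commutes with all $f_{A}e_{0}$. By maximal Abelianness, $ye_{0}=fe_{0}$ with $f\in\cd_{\f}$, and $y=f$ by cyclicity. Thus
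\begin{equation}
\label{wc}
\cd_{\f}=(\Pi_{\f}(\gf)')^{\gpa}\,.
\end{equation}

If $\f$ is central, $\Om_{\f}$ is cyclic for $\Pi_{\f}(\gf)$ by \eqref{ind}. So in both cases $\Pi_{\f}$ is the GNS representation of $\om\circ E$. Its $G$--invariant vectors are those of $\overline{\Pi_{\f}(\ga)\Om_{\f}}$. They are also the constant functions with a $G_{\f}$--invariant value, which proves (i).

In the GNS representation of $\om\circ E$, the algebra $\cd_{\f}$ depends only on $\om$ and on the kind of extension. So does the map $A\mapsto f_{A}$, which is characterized as in \eqref{exp}. The gauge orbit of $\f$ consists of the compositions of this map with the characters of $C(G/G_{\f})$, the $C^{*}$--algebra generated by its range. This proves (ii).
\end{proof}

\begin{prop}
\label{inv}
Let $\f$ be as in Proposition \ref{uniq}, with $\om$ invariant under $\gpt$. There is a one--parameter subgroup $\eps_{t}\in\cz(G_{\f})$ such that $\f\circ\gpt_{t}\gpg_{\eps_{t}}=\f$.
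\end{prop}
\begin{proof}
The state $\f\circ\gpt_{t}$ is an extension of $\om$ of the same kind as $\f$, with the same stabilizer. By Proposition \ref{uniq} it equals $\f\circ\gpg_{g_{t}}^{-1}$, where $g_{t}$ lies in the normalizer $L$ of $G_{\f}$ and is unique modulo $G_{\f}$. The map $t\mapsto g_{t}G_{\f}\in L/G_{\f}$ is a homomorphism. It is continuous, because $t\mapsto\f\circ\gpt_{t}$ is weak$^{*}$ continuous and the orbit of $\f$ is homeomorphic to $G/G_{\f}$. Apply Proposition \ref{lift}.
\end{proof}

We come to the main theorem. The projection $s_{\f}$ commutes with $U_{\f}$, so
$$
N_{\f}:=\big\{h\in G_{\f}\,\big|\,U_{\f}(h)s_{\f}=s_{\f}\big\}
$$
is a closed normal subgroup of $G_{\f}$.

\begin{thm}
\label{main}
Let $\om\in\cs_{0}(\ga)$ be a centrally ergodic $(\gpt,\beta)$--KMS state. Then $\om$ has a central extension, unique up to a gauge transformation. Let $\f\in\cs_{0}(\gf)$ be a central extension, or any weakly clustering extension, of $\om$.\footnote{The restriction of a weakly clustering state is weakly clustering, so in this case central ergodicity is automatic.} There is a one--parameter subgroup $t\mapsto\mu_{t}\in\cz(G_{\f})$ such that
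\begin{itemize}
\item[(i)] $\f$ is a conditioned KMS state at inverse temperature $\beta$ for the evolution $\gpt_{t}\gpg_{\mu_{t}}$,
\item[(ii)] for almost all $\xi$, $\f_{\xi}$ is a conditioned KMS state of $\cf$ at inverse temperature $\beta$ for the evolution $\tau^{\xi}_{t}\gamma_{\mu_{t}}$,
\item[(iii)] another one--parameter subgroup $\mu'$ of $G$ satisfies {\rm (i)} if and only if $\mu'_{t}\in\mu_{t}N_{\f}$ for all $t$.
\end{itemize}
\end{thm}
\begin{proof}
The first assertion is contained in Propositions \ref{exist} and \ref{uniq}. Put $H:=G_{\f}$ and $P:=M_{\f}'$. Take $\eps$ from Proposition \ref{inv}, and let $v_{t}$ be the strongly continuous unitary group which implements $\gpt_{t}\gpg_{\eps_{t}}$ and fixes $\Om_{\f}$. The groups $\Ad v$, $\Ad U_{\f}$ and the translations act on $P$, commute, and preserve the faithful vector state of $\Om_{\f}$. So they commute with its modular group $\sigma$, and
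$$
\theta_{t}:=\sigma_{t/\beta}\circ\Ad v_{-t}
$$
is a flow on $P$ commuting with $H$ and with the translations. We check the hypotheses of Corollary \ref{flow1} for the group $H$.

Let $e$ be the projection onto the $H$--invariant vectors. By Proposition \ref{uniq}, $e\ch_{\f}$ is the GNS space of $\om$, and $v_{t}$ restricts there to the group implementing $\gpt_{t}$ on $\ga$. Since $\om$ is KMS, the modular group of $M_{\om}'$ is $\Ad v_{\beta t}$. The map $y\mapsto ye$ is a normal, injective, state preserving homomorphism of $P^{H}$ into $M_{\om}'$, and commutes with $\Ad v$. So the modular group of the vector state on $P^{H}$ is $\Ad v_{\beta t}$. It is also the restriction of $\sigma$, which leaves $P^{H}$ invariant. Hence $\theta$ fixes $P^{H}$ pointwise.

If $\f$ is weakly clustering, $P^{\gpa}=\bc I$, and the conditions on the centres hold. If $\f$ is central, $\gz(P)^{\gpa}=\bc I$ by Proposition \ref{exist}. Further, $P^{H}$ is the commutant of the algebra $M_{1}:=M_{\f}\vee U_{\f}(H)''$, which contains $e$. By Proposition \ref{exist} again,
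$$
eM_{1}e=M_{\f}^{H}e=\pi_{\f}(\ga)''e=M_{\om}\,.
$$
Therefore $P^{H}\cong P^{H}e=M_{\om}'$, and $\gz(P^{H})^{\gpa}=\bc I$ because $\om$ is centrally ergodic.

Corollary \ref{flow1} now gives $\theta_{t}=\Ad U_{\f}(\zeta_{t})$, with $\zeta$ central in $H$. Then $\mu_{t}:=\eps_{t}\zeta_{t}$ is a one--parameter subgroup of $\cz(H)$. The group $w_{t}:=v_{t}U_{\f}(\zeta_{t})$ implements $\gpt_{t}\gpg_{\mu_{t}}$, and
\begin{equation}
\label{mod}
\sigma_{t}=\Ad w_{\beta t}\qquad\text{on }M_{\f}'\,.
\end{equation}
By Proposition \ref{ckms} this proves (i).

Test the invariance of $\f$ on the elements $A\otimes f$, for rational $t$ and for $A$ in a countable dense subset of $\cf$. By continuity we find that almost every $\f_{\xi}$ is invariant under $\tau^{\xi}_{t}\gamma_{\mu_{t}}$ for all $t$. Then $w_{t}$ is the direct integral of the implementing groups $w^{\xi}_{t}$. The modular group of a direct integral of faithful normal states is the direct integral of their modular groups (\cite{T}, Section VIII.4). So \eqref{mod} holds in almost every fibre for all rational $t$, and then for all $t$. Proposition \ref{ckms} gives (ii).

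For (iii), put $h_{t}:=\mu_{t}^{-1}\mu'_{t}$. The state $\f$ is invariant under $\gpt_{t}\gpg_{\mu'_{t}}$ if and only if $h_{t}\in H$, and the implementing group is then $w_{t}U_{\f}(h_{t})$. By Proposition \ref{ckms}, $\mu'$ satisfies (i) if and only if this group agrees with $w_{t}$ on $s_{\f}\ch_{\f}$, that is, $h_{t}\in N_{\f}$.
\end{proof}

For central extensions the conditioning is on a sector of the observables, and this characterizes the KMS states.

\begin{cor}
\label{iff}
Let $\om\in\cs_{0}(\ga)$ be centrally ergodic, with central extension $\f$. The following are equivalent.
\begin{itemize}
\item[(i)] $\om$ is $(\gpt,\beta)$--KMS,
\item[(ii)] $s_{\f}\in\gz(\pi_{\f}(\ga)'')$, and $\f$ is a conditioned KMS state at inverse temperature $\beta$ for $\gpt_{t}\gpg_{\mu_{t}}$, for some one--parameter subgroup $\mu$ of $G$.
\end{itemize}
\end{cor}
\begin{proof}
(i) $\Rightarrow$ (ii) The projection $s_{\f}$ lies in $M_{\f}^{G_{\f}}=\pi_{\f}(\ga)''$, so it is the support of the vector state on this algebra. Since $\Om_{\om}$ is separating for $M_{\om}$, the left kernel of that state is the kernel of the homomorphism $\pi_{\f}(\ga)''\to M_{\om}$. This is a two--sided ideal, so $s_{\f}$ is central. The rest is Theorem \ref{main}.

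(ii) $\Rightarrow$ (i) This is the last assertion of Proposition \ref{ckms}.
\end{proof}

For $d=0$, central ergodicity means factoriality. So every factor KMS state of $\cf^{G}$ extends to a factor state of $\cf$ which has the form \eqref{cond} for some chemical potential. This applies to each pure phase of each single sample $\tau^{\xi}$, whether or not it belongs to a translation covariant family. With trivial dynamics, it applies to every extremal trace of $\cf^{G}$.

\section{the support of the extension and the asymmetry subgroup}
\label{sec5}

It remains to describe $s_{\f}$. We first determine when no conditioning takes place. It turns out that the central extension is KMS as soon as some extension is KMS for some dynamics.

\begin{thm}
\label{full}
Let $\om\in\cs_{0}(\ga)$ be a centrally ergodic $(\gpt,\beta)$--KMS state, $\f$ a central extension, and $\mu$ as in Theorem \ref{main}. The following are equivalent.
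\begin{itemize}
\item[(i)] $\f$ is KMS on all of $\gf$, at inverse temperature $\beta$, for $\gpt_{t}\gpg_{\mu_{t}}$,
\item[(ii)] $\om$ extends to some state $\psi$ of $\gf$ with $s_{\psi}=I$,
\item[(iii)] for each $B\in\gf$, the functional $A\in\ga\mapsto\om(E(B^{*}AB))$ is $\pi_{\om}$--normal.
\end{itemize}
In this case almost every $\f_{\xi}$ is KMS on all of $\cf$ for $\tau^{\xi}_{t}\gamma_{\mu_{t}}$.
\end{thm}
\begin{proof}
(i) $\Rightarrow$ (ii) Take $\psi=\f$.

(ii) $\Rightarrow$ (iii) As $\Om_{\psi}$ is separating, restriction to $\overline{\pi_{\psi}(\ga)\Om_{\psi}}$ is an isomorphism of $\pi_{\psi}(\ga)''$ onto $M_{\om}$. So the vector functionals of $\pi_{\psi}$ are $\pi_{\om}$--normal on $\ga$. Now
$$
\om(E(B^{*}AB))=\int_{G}\psi\big(\gpg_{g}(B)^{*}A\,\gpg_{g}(B)\big)\di g
$$
is the integral of a norm continuous family of such functionals.

(iii) $\Rightarrow$ (i) The vectors $\Pi_{\f}(B)\Om_{\f}$ are dense in $\ck_{\f}$, so the restriction of $\Pi_{\f}$ to $\ga$ is $\pi_{\om}$--normal. It is a multiple of the restriction of $\pi_{\f}$. Hence $\pi_{\f}(\ga)''\to M_{\om}$ is injective. By the proof of Corollary \ref{iff} its kernel contains $I-s_{\f}$, so $s_{\f}=I$. Then also $s_{\f_{\xi}}=I$ almost surely. We conclude by Theorem \ref{main} and Proposition \ref{ckms}.
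\end{proof}

Next we recover the asymmetry subgroup. Write $\mathrm{m}_{x}$ for the limit of the averages over $x\in\{-n,\dots,n\}^{d}$, and consider the condition
\begin{equation}
\label{three}
\mathrm{m}_{x}\,\f(A\,\gpa_{x}(B)\,C)=\f(AC)\f(B)\,,\qquad A,B,C\in\gf\,.
\end{equation}
It says that the averages of $\pi_{\f}(\gpa_{x}(B))$ converge weakly to $\f(B)I$.

This condition holds under the hypotheses of Theorem 4.7 of \cite{F}, namely weak clustering and graded asymptotic Abelianness. Indeed, for $B$ and $C$ of definite parity they give \eqref{three}, with a minus sign if both are odd. Taking $A=I$ and $C=B^{*}$, and comparing with weak clustering, one gets $\f(B)=0$ for odd $B$, so the sign is immaterial. The condition is strictly weaker. For instance, it holds for the trace of the reduced $C^{*}$--algebra of the free group on generators indexed by $\bz$, with the shift as translation.

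For a closed subgroup $N$ of the stabilizer of a state, the {\it $N$--spectrum} of the state is the set of irreducible representations of $N$ which occur in its GNS space. As in \cite{AHKT, F}, it is {\it one--sided} if it lies in a set which contains the irreducible summands of tensor products of its members, and contains no nontrivial representation together with its conjugate. The semigroup argument in the following proof comes from Theorem II.3 of \cite{AHKT}.

\begin{thm}
\label{asym}
Let $\f\in\cs_{0}(\gf)$ satisfy \eqref{three}, and let its restriction to $\ga$ be $(\gpt,\beta)$--KMS. Then $\f$ is a central extension, and $s_{\f}$ is the projection onto the vectors fixed by $N:=N_{\f}$. With $\mu_{t}\in\cz(G_{\f})$ as in Theorem \ref{main}, for almost all $\xi$,
\begin{itemize}
\item[(i)] the $N$--spectrum of $\f_{\xi}$ is one--sided,
\item[(ii)] the restriction of $\f_{\xi}$ to $\cf^{N}$ is KMS at inverse temperature $\beta$ for $\tau^{\xi}_{t}\gamma_{\mu_{t}}$.
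\end{itemize}
\end{thm}
\begin{proof}
Taking $C=I$ in \eqref{three}, we see that $\f$ is weakly clustering. By dominated convergence, the averages of $\Pi_{\f}(\gpa_{x}(B))$ converge weakly to $f_{B}$. So $\cd_{\f}\subset\Pi_{\f}(\gf)''$, and $\f$ is central by \eqref{wc}.

We drop the index $\f$, and put $H:=G_{\f}$. By \eqref{dec}, $\f$ and $\pi$ extend to $\widetilde\gf:=L^{\infty}(X,\nu;\cf)$, and $\pi(\widetilde\gf)\subset M$. Condition \eqref{three} extends to $\widetilde\gf$, by approximating with uniformly bounded simple functions in the norm of $L^{1}(X,\nu;\cf)$.

Let $\Sigma$ be the $H$--spectrum of $\f$. For $V\in\Sigma$, a {\it $V$--multiplet} is a family $A_{j}\in\widetilde\gf$ with
$$
\gpg_{h}(A_{j})=\sum_{i}V(h)_{ij}A_{i}\quad(h\in H)\,,\qquad\f(A_{i}^{*}A_{j})=\delta_{ij}\,,
$$
such that the operators $\pi(A_{j})$ are entire analytic for the group $\Ad w_{t}$ of \eqref{mod}. The corresponding vectors $\pi(A_{j})\Om$ are total in the $V$--isotypic subspace. Indeed, by Schur's lemma the second relation is only a normalization. Analyticity is obtained by smoothing with Gaussians along $\gpt_{t}\gpg_{\mu_{t}}$, which commutes with $H$.

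Let $(A_{j})$ be a $V$--multiplet and $(B_{i})$ a $V'$--multiplet. The maps
$$
J_{x}:V'\otimes V\to\ch\,,\qquad e_{i}\otimes e_{j}\mapsto\pi(\gpa_{x}(B_{i})A_{j})\Om
$$
are $H$--equivariant, and $\mathrm{m}_{x}J_{x}^{*}J_{x}=I$ by \eqref{three}. So every irreducible summand of $V'\otimes V$ belongs to $\Sigma$.

Suppose now that $V'=\bar V$, and put $C_{x}:=\sum_{i}\gpa_{x}(B_{i})A_{i}$. The operator $\pi(C_{x})$ lies in $M^{H}=\pi(\ga)''$, so it commutes with $s$ by Corollary \ref{iff}. By Proposition \ref{ckms}, $\pi(C_{x})s$ is entire analytic for the modular group of $sMs$. Its analytic continuation at any fixed point is bounded uniformly in $x$, since $w_{t}$ commutes with the translations. By Tomita theory there are $C'_{x}\in M'$ and a constant $c$ with
$$
\pi(C_{x})\Om=C'_{x}\Om\,,\qquad\|C'_{x}\|\leq c\,.
$$
For $D\in\gf$, set $\eta_{x}:=\pi(D\,\gpa_{x}(B_{j}^{*})C_{x})\Om$. By \eqref{three}, the averages of $\eta_{x}$ converge weakly to $\pi(DA_{j})\Om$. On the other hand,
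$$
\|\eta_{x}\|^{2}\leq c^{2}\|\pi(D\,\gpa_{x}(B_{j}^{*}))\Om\|^{2}
=c^{2}\f\big(B_{j}\,\gpa_{-x}(D^{*}D)B_{j}^{*}\big)\,.
$$
Averaging and using \eqref{three} once more, we obtain
$$
\|\pi(D)\pi(A_{j})\Om\|\leq c\,\|B_{j}\|\,\|\pi(D)\Om\|\,.
$$
Hence $\pi(A_{j})\Om\in M'\Om$. So $s\ch$ contains the $V$--isotypic subspace for each $V$ in $\Sigma_{0}:=\Sigma\cap\bar\Sigma$. Conversely, the modular conjugation on $s\ch$ commutes with $U(H)$, so only members of $\Sigma_{0}$ occur in $s\ch$. In particular $N$ is the common kernel of the members of $\Sigma_{0}$. This set is closed under conjugation and under summands of tensor products, so it is the whole dual of $H/N$. Thus $s$ is the projection onto the $N$--invariant vectors.

The $N$--spectrum of $\f$ consists of the irreducible summands of the restrictions of the members of $\Sigma$. So it is closed under summands of tensor products. Suppose that a representation $\rho$ of $N$ occurs in $V\in\Sigma$, and $\bar\rho$ in $V'\in\Sigma$. Then $V\otimes V'$ has a nonzero $N$--invariant vector, so it contains some $V''\in\Sigma_{0}$. It follows that $\bar V\subset V'\otimes\overline{V''}$. Hence $V\in\Sigma_{0}$, and $\rho$ is trivial. The $N$--spectrum of $\f$ is therefore one--sided.

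Finally, by separability almost every $\f_{\xi}$ is $H$--invariant, and $U$ is the direct integral of the corresponding representations. The countably many isotypic projections of $N$ decompose accordingly. So, almost surely, the $N$--spectrum of $\f_{\xi}$ is contained in that of $\f$, and $s_{\f_{\xi}}$ projects onto the $N$--invariant vectors. The first fact gives (i). By the second, $s_{\f_{\xi}}$ commutes with $\pi_{\f_{\xi}}(\cf^{N})$. The algebra $\cf^{N}$ is invariant under $\tau^{\xi}_{t}\gamma_{\mu_{t}}$ because $\mu$ commutes with $N$, and (ii) follows from Theorem \ref{main} and Proposition \ref{ckms}.
\end{proof}

Theorem 4.7 of \cite{F} follows, with $\mu$ as its subgroup $\eps$, and with its subgroup $\zeta$ trivial.

We end with two examples which show why Theorem \ref{main} has to be stated with a projection. Let $X$ be a point, $d=1$, $\cf=M_{2}(\bc)$, and let $\tau$ be trivial. Let both $\alpha_{1}$ and the generator of $G=\bz_{2}$ act by $\Ad\diag(1,-1)$. The state $\f(A):=A_{11}$ is weakly clustering. Its restriction to the diagonal algebra $\ca$ is KMS, and has no other extension. The $G$--spectrum of $\f$ is not one--sided, and $\f$ is not KMS on $\cf$ for any dynamics. So no subgroup $N$ satisfies both (i) and (ii) of Theorem \ref{asym}. Formula \eqref{cond} holds with $\Psi=\mathrm{Tr}$.

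Nor does faithfulness of $\om$ remove the conditioning. Let $\ca$ be the spin algebra of the planar Ising model, $\om$ its plus phase at low temperature, and $\rho$ the spin flip. Take $d=0$ and $\cf:=\ca\rtimes_{\rho}\bz_{2}$, with the dual action as gauge group. Here $\ca$ is simple, and $\om$ is a faithful factor KMS state, disjoint from $\om\circ\rho$. Condition (iii) of Theorem \ref{full} fails for the unitary implementing $\rho$. So no extension of $\om$ is KMS on $\cf$, whatever the dynamics, while Theorem \ref{main} still applies.

\end{document}
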